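\documentclass[a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\db}{\bar{\partial}}
\begin{document}
\title{{\bf A short proof of Tsuji's dynamical construction of
K\"{a}hler-Einstein metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent Tsuji showed that on a smooth projective variety with ample
canonical bundle, iterated Bergman kernels recover the K\"{a}hler-Einstein
metric. We prove this theorem, with uniform convergence and the exact rate,
without constructing peak sections or quoting an expansion of Bergman kernels.
The upper and the lower estimate both come from Pythagoras' theorem, applied
to one explicit smooth section which reproduces the values of holomorphic
sections at a point.
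\end{abstract}
\tableofcontents

\section{Introduction}

Throughout this article $X$ denotes a smooth complex projective $n$-fold whose
canonical bundle $K_{X}$ is ample. The theorem of Aubin and Yau (\cite{a,y})
says that $X$ carries exactly one K\"{a}hler form $\omega_{E}$ with
\[
-\mathrm{Ric}_{\omega_{E}}=\omega_{E}.
\]
We put $dV_{E}:=\omega_{E}^{n}/n!$ and $h_{E}:=dV_{E}^{-1}$. Thus $h_{E}$ is a
$C^{\infty}$ hermitian metric on $K_{X}$, and with the convention
$\Theta_{h}=-\partial\db\log h$ the Einstein condition reads
$\sqrt{-1}\Theta_{h_{E}}=\omega_{E}$.

Bergman kernels are a second source of metrics. If $(L,h)$ is a line bundle on
$X$ with a continuous hermitian metric, the $L$-valued $(n,0)$-forms have the
inner product
\[
(\sigma,\tau):=(\sqrt{-1})^{n^{2}}\int_{X}h\cdot\sigma\wedge\bar{\tau}.
\]
For an orthonormal basis $\{\sigma_{i}\}$ of
$H^{0}(X,{\cal O}_{X}(K_{X}+L))$ we set
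\[
K(X,K_{X}+L,h):=\sum_{i}|\sigma_{i}|^{2}.
\]
Here $|\sigma|^{2}=\sigma\cdot\bar{\sigma}$, and for an $(n,0)$-form $\eta$ we
identify $|\eta|^{2}$ with $(\sqrt{-1})^{n^{2}}\eta\wedge\bar{\eta}$.
\vspace{3mm}

H. Tsuji linked the two constructions by the following dynamical system
(\cite{ts}). Fix a positive integer $m_{0}$ such that $|mK_{X}|$ is free of
base points for all $m>m_{0}$, and a continuous hermitian metric $h_{m_{0}}$
on $m_{0}K_{X}$. For $m\geqq m_{0}$ put
\[
K_{m+1}:=K(X,(m+1)K_{X},h_{m}),\qquad h_{m+1}:=1/K_{m+1}.
\]
Our aim is a short proof of the following theorem.

\begin{theorem}\label{main}(\cite{ts,s-w})
There is a constant $C$ such that
\[
m^{-C}\leqq\frac{(2\pi)^{mn}K_{m}}{(m!)^{n}\,dV_{E}^{m}}\leqq m^{C}
\]
holds on $X$ for all $m>m_{0}$. In particular the limit
\[
h_{\infty}:=\lim_{m\rightarrow\infty}\sqrt[m]{(m!)^{n}\cdot h_{m}}
\]
exists uniformly on $X$ and equals $(2\pi)^{n}h_{E}$. Hence $h_{\infty}$ is a
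$C^{\infty}$ hermitian metric on $K_{X}$, and
$\sqrt{-1}\Theta_{h_{\infty}}$ is the K\"{a}hler-Einstein form $\omega_{E}$.
$\square$
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ts} (Theorem 1.2 there), where
$h_{\infty}$ is defined as a lower limit, $h_{m_{0}}$ is smooth and positively
curved, and more is required of $m_{0}$. The uniform estimate is due to Song
and Weinkove (\cite[Theorem 1]{s-w}). $\square$
\end{remark}

Let us recall the earlier proofs. Define a function $B_{m}$ on $X$ by
\begin{equation}\label{defB}
K(X,(m+1)K_{X},h_{E}^{m})=B_{m}\cdot dV_{E}^{m+1}.
\end{equation}
Since Bergman kernels depend monotonically on the metric, an induction of a
few lines turns bounds for $B_{m}$ into bounds for $K_{m}$. This induction is
in \cite{ts} for the lower bound and in \cite{s-w} for both bounds, and we use
it as well. The real work is to show that $B_{m}\sim(m/2\pi)^{n}$ uniformly,
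which is a form of Tian's theorem (\cite{ti}).

For the lower bound, Tsuji constructs a holomorphic section peaking at a given
point, by solving a $\db$-equation with a singular weight. He obtains an upper
bound for the integral of $K_{m}^{1/m}$ from H\"{o}lder's inequality and the
Riemann-Roch theorem. Song and Weinkove use Tian's peak sections, built with
singular weights on balls of radius about $\log m/\sqrt{m}$. For the upper
bound they also need Tian's lemma that these sections are almost orthogonal to
the sections vanishing at the point. Dang and T\^{o} (\cite{d-t}), following a
method of Berndtsson (\cite{be}), start from the asymptotic expansion of the
Bergman kernel. They prove its lower half by peak sections and its upper half
by a separate local argument, after Charles (\cite{ch}). The expansion can be
proved without singular weights (\cite{b-b-s}), but there the $L^{2}$-estimate
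of the solution of the $\db$-equation has to be converted into a pointwise one.
\vspace{3mm}

Each of these arguments must control the value of a correction term at a
point. We avoid that step. We write down a smooth section $\tau$, not
holomorphic, such that the inner product with $\tau$ is {\em exactly} a
constant $a$ times the evaluation at $x\in X$. If $P$ is the orthogonal
projection onto the holomorphic sections, it follows that
\[
a^{2}B_{m}(x)=\|P\tau\|^{2}=\|\tau\|^{2}-\|\tau-P\tau\|^{2}.
\]
Only the $L^{2}$-norm of the correction appears here, and Kodaira's inequality
for the smooth metric $h_{E}^{m}$ shows that it is negligible. So this one
identity gives both bounds. We need no singular weight, no shrinking cut-off,
no pointwise estimate for $\db$, no almost orthogonality and no Riemann-Roch
theorem. Besides the existence of $\omega_{E}$, we quote only the Hodge
decomposition and Kodaira's inequality.

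The device of writing a Bergman kernel as the projection of a radial bump
function goes back to Kerzman (\cite{ke}), and the bound
$a^{2}B_{m}(x)\leqq\|\tau\|^{2}$ is a version of the familiar sub-mean value
estimate. What we have not found in the literature is the use of the same
section to get the lower bound from the above identity.

The same computation gives the exact rate of convergence.

\begin{theorem}\label{rate}
There is a positive constant $C$ such that
\[
C^{-1}m^{-n/2}\leqq\frac{(2\pi)^{mn}K_{m}}{(m!)^{n}\,dV_{E}^{m}}
\leqq C\,m^{-n/2}
\]
holds on $X$ for all $m>m_{0}$. $\square$
\end{theorem}

A refinement of this kind is obtained in \cite{d-t} from the second
coefficient of the Bergman kernel expansion (\cite{lu}). Theorem \ref{rate} is
not used in the proof of Theorem \ref{main}. We do not treat the extension to
varieties of general type, which is also discussed in \cite{ts}.

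\section{Preliminaries}

This section collects three standard facts.

\subsection{The extremal property}

Expanding a section in an orthonormal basis and using the Cauchy-Schwarz
inequality, we get
\begin{equation}\label{extremal}
K(X,K_{X}+L,h)(x)=\max\{|\sigma|^{2}(x)\ ;\
\sigma\in H^{0}(X,{\cal O}_{X}(K_{X}+L)),\ \|\sigma\|\leqq 1\}.
\end{equation}
Hence for two metrics $h,h'$ on $L$ and a constant $c>0$,
\begin{equation}\label{monotone}
c\,h\leqq h'\quad\Longrightarrow\quad
K(X,K_{X}+L,h)\geqq c\,K(X,K_{X}+L,h').
\end{equation}

\subsection{Kodaira's inequality}

Let $m\geqq 1$. From now on, norms of $mK_{X}$-valued forms are taken with
respect to $h_{E}^{m}$ and $\omega_{E}$, and $P$ is the orthogonal projection
from the $mK_{X}$-valued $(n,0)$-forms onto
$H^{0}(X,{\cal O}_{X}((m+1)K_{X}))$. The curvature form of $h_{E}^{m}$ is
$m\omega_{E}$. So the inequality behind the Kodaira vanishing theorem
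(\cite{ko}, \cite[Chapter VII]{de}) states that
\[
m\|w\|^{2}\leqq\|\db w\|^{2}+\|\db^{*}w\|^{2}
\]
for every smooth $mK_{X}$-valued $(n,1)$-form $w$. It has the following well
known consequence, the simplest case of H\"{o}rmander's estimate.

\begin{lemma}\label{gap}
Every smooth $mK_{X}$-valued $(n,0)$-form $\tau$ satisfies
\[
\|\tau-P\tau\|^{2}\leqq\frac{1}{m}\|\db\tau\|^{2}.\quad\square
\]
\end{lemma}
{\em Proof}. By the Hodge decomposition, $\tau-P\tau=\db^{*}w$ with $w$ smooth
and $\db$-exact. Then
\[
\|\db^{*}w\|^{2}=(\tau,\db^{*}w)=(\db\tau,w)
\leqq m^{-1/2}\|\db\tau\|\cdot\|\db^{*}w\|.\quad\square
\]

\subsection{Normal coordinates}\label{normal}

For local coordinates $z$ we write $dz:=dz_{1}\wedge\cdots\wedge dz_{n}$ and
$d\lambda:=|dz|^{2}$, so that $d\lambda$ is $2^{n}$ times the Lebesgue
measure. Given $x\in X$, we take K\"{a}hler normal coordinates centered at
$x$, on a ball $U=\{|z|<r\}$:
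\[
\omega_{E}=\sqrt{-1}\sum g_{j\bar{k}}\,dz_{j}\wedge d\bar{z}_{k},\qquad
g_{j\bar{k}}=\delta_{jk}+O(|z|^{2}).
\]
Put $\varphi:=\log\det(g_{j\bar{k}})$. Then $dV_{E}=e^{\varphi}d\lambda$ and
$\varphi(0)=0$, and the Einstein condition says that
$\varphi_{j\bar{k}}=g_{j\bar{k}}$. Hence Taylor's formula gives
\[
\varphi=2\,\mathrm{Re}\,q+|z|^{2}+\psi,
\]
where $q$ is a holomorphic polynomial of degree at most $3$ with $q(0)=0$, and
\begin{equation}\label{psi}
|\psi|\leqq C|z|^{4},\qquad|\db\psi|\leqq C|z|^{3}.
\end{equation}
The holomorphic frame $\xi:=e^{q}dz$ of $K_{X}$ satisfies
\begin{equation}\label{frame}
h_{E}(\xi,\xi)=e^{-|z|^{2}-\psi}\ \mbox{ on $U$},\qquad
|\xi|^{2}=|dz|^{2}=dV_{E}\ \mbox{ at $x$}.
\end{equation}
After decreasing $r$ we also have
\begin{equation}\label{small}
|\psi|\leqq\frac{1}{2}|z|^{2},\qquad
(g_{j\bar{k}})\geqq\frac{1}{2}(\delta_{jk})\qquad\mbox{on $U$}.
\end{equation}

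The numbers $r$ and $C$, and bounds for each derivative of $\psi$, can be
chosen independently of $x$. Indeed, cover $X$ by finitely many compact sets,
each lying in a chart. For $x$ in one of them, an affine change of the chart
gives coordinates $w$ centered at $x$ with $g_{j\bar{k}}(0)=\delta_{jk}$, and
then
$z_{k}=w_{k}+\frac{1}{2}\sum_{i,j}\partial_{i}g_{j\bar{k}}(0)\,w_{i}w_{j}$ are
normal coordinates. Both changes can be taken to depend smoothly on $x$, so
the uniformity follows by compactness.

Below, all constants, including those implied by $O(\cdot)$, are independent
of $x$ and $m$.

\section{Reproducing sections}\label{repro}

Fix a smooth function $\rho:\mathbb{C}^{n}\longrightarrow[0,1]$ which depends
only on $|z|$, equals $1$ near the origin and has compact support in
$\{|z|<r\}$. For $x\in X$ and $m\geqq 1$ we set, in the notation of Section
\ref{normal},
\[
\tau:=\rho\,e^{m\psi}\,\xi^{\otimes m}\otimes dz,\qquad
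a:=\int_{\mathbb{C}^{n}}\rho\,e^{-m|z|^{2}}d\lambda.
\]
Extended by zero, $\tau$ is a smooth $mK_{X}$-valued $(n,0)$-form on $X$. The
factor $e^{m\psi}$ is there to cancel the part of the weight which is not
radial.

\begin{lemma}\label{key}
The function $B_{m}$ defined by (\ref{defB}) satisfies
\[
\|\tau\|^{2}-\frac{1}{m}\|\db\tau\|^{2}\leqq a^{2}B_{m}(x)
\leqq\|\tau\|^{2}.\quad\square
\]
\end{lemma}
{\em Proof}. Let $\sigma$ be a global holomorphic section of $(m+1)K_{X}$, and
write $\sigma=f\,\xi^{\otimes m}\otimes dz$ on $U$. By (\ref{frame}) and the
mean value property of $f$ on spheres,
\[
(\sigma,\tau)=\int_{U}f\,\rho\,e^{-m|z|^{2}}d\lambda=a\,f(0).
\]
Also $|\sigma|^{2}=|f(0)|^{2}\,dV_{E}^{m+1}$ at $x$. Hence (\ref{extremal})
gives
\[
a^{2}B_{m}(x)=\max_{\|\sigma\|\leqq 1}|(\sigma,\tau)|^{2}=\|P\tau\|^{2}
=\|\tau\|^{2}-\|\tau-P\tau\|^{2},
\]
and we conclude by Lemma \ref{gap}. $\square$

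\begin{lemma}\label{density}
Uniformly on $X$,
\[
B_{m}=\Bigl(\frac{m}{2\pi}\Bigr)^{n}\bigl(1+O(m^{-1})\bigr).\quad\square
\]
\end{lemma}
{\em Proof}. We estimate the three integrals in Lemma \ref{key}. Put
$\gamma:=(2\pi/m)^{n}$. The substitution $z\mapsto z/\sqrt{m}$ shows that for
each $k\geqq 0$
\begin{equation}\label{gauss}
\int_{\mathbb{C}^{n}}e^{-m|z|^{2}}d\lambda=\gamma,\qquad
\int_{\mathbb{C}^{n}}|z|^{2k}e^{-m|z|^{2}/2}d\lambda=O(\gamma\,m^{-k}).
\end{equation}
Since $1-\rho$, $1-\rho^{2}$ and $\db\rho$ are bounded and vanish near the
origin, they are $O(|z|^{k})$ on $\mathbb{C}^{n}$ for each $k\geqq 0$. In
particular
\begin{equation}\label{int1}
a=\gamma\bigl(1+O(m^{-2})\bigr).
\end{equation}
By (\ref{psi}), (\ref{small}) and the inequality
$|e^{t}-1|\leqq|t|e^{|t|}$, we have
$|\rho^{2}e^{m\psi}-1|\leqq Cm|z|^{4}e^{m|z|^{2}/2}$ on $\mathbb{C}^{n}$.
Hence
\begin{equation}\label{int2}
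\|\tau\|^{2}=\int_{\mathbb{C}^{n}}\rho^{2}e^{m\psi}e^{-m|z|^{2}}d\lambda
=\gamma\bigl(1+O(m^{-1})\bigr).
\end{equation}
Finally $\db(\rho e^{m\psi})=(\db\rho+m\rho\,\db\psi)e^{m\psi}$, and the form
in parentheses is $O(m|z|^{3})$. So by (\ref{small})
\begin{equation}\label{int3}
\frac{1}{m}\|\db\tau\|^{2}\leqq
Cm\int_{\mathbb{C}^{n}}|z|^{6}e^{-m|z|^{2}/2}d\lambda=O(\gamma\,m^{-2}).
\end{equation}
Lemma \ref{key} now yields $B_{m}(x)=\gamma^{-1}(1+O(m^{-1}))$. $\square$

\section{Proof of Theorem \ref{main}}

Let $K_{m_{0}}:=1/h_{m_{0}}$, and for $m\geqq m_{0}$ put
\[
u_{m}:=\log\frac{(2\pi)^{mn}K_{m}}{(m!)^{n}\,dV_{E}^{m}},\qquad
\varepsilon_{m}:=\log\frac{(2\pi)^{n}B_{m}}{(m+1)^{n}}.
\]
By the choice of $m_{0}$, these are continuous real valued functions on $X$.
Lemma \ref{density} shows that $\max_{X}|\varepsilon_{m}|=O(m^{-1})$.

If $c\,dV_{E}^{m}\leqq K_{m}\leqq c'\,dV_{E}^{m}$ with positive constants
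$c,c'$, then $c\,h_{m}\leqq h_{E}^{m}\leqq c'h_{m}$, and (\ref{monotone})
gives
\[
c\,B_{m}\,dV_{E}^{m+1}\leqq K_{m+1}\leqq c'B_{m}\,dV_{E}^{m+1}.
\]
With the best constants $c,c'$, this says that
\begin{equation}\label{step}
\min_{X}u_{m}+\varepsilon_{m}\leqq u_{m+1}\leqq\max_{X}u_{m}+\varepsilon_{m}.
\end{equation}
Therefore for $m>m_{0}$
\[
\max_{X}|u_{m}|\leqq\max_{X}|u_{m_{0}}|
+\sum_{k=m_{0}}^{m-1}\max_{X}|\varepsilon_{k}|\leqq C\log m,
\]
which is the asserted estimate. It follows that
\[
\sqrt[m]{(m!)^{n}\cdot h_{m}}=e^{-u_{m}/m}\,(2\pi)^{n}h_{E}
\]
converges uniformly to $(2\pi)^{n}h_{E}$. This metric is $C^{\infty}$ and its
curvature form is $\omega_{E}$. Theorem \ref{main} is proved. $\square$

\section{Proof of Theorem \ref{rate}}

The errors in (\ref{int1}) and (\ref{int3}) are already $O(\gamma\,m^{-2})$,
so we only need one more term in (\ref{int2}). Write
$\psi=\psi_{4}+\psi_{5}+O(|z|^{6})$, where $\psi_{k}$ is a homogeneous
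polynomial of degree $k$ in $z,\bar{z}$. From
$|e^{t}-1-t|\leqq t^{2}e^{|t|}$ we obtain
\[
|\rho^{2}e^{m\psi}-1-m\psi_{4}-m\psi_{5}|
\leqq C\bigl(m|z|^{6}+m^{2}|z|^{8}\bigr)e^{m|z|^{2}/2}
\]
on $\mathbb{C}^{n}$. We integrate against $e^{-m|z|^{2}}d\lambda$. The right
hand side contributes $O(\gamma\,m^{-2})$ by (\ref{gauss}), and the odd
polynomial $\psi_{5}$ contributes nothing. With
$\Delta:=\sum_{j}\partial^{2}/\partial z_{j}\partial\bar{z}_{j}$ we have
\[
\int_{\mathbb{C}^{n}}\psi_{4}\,e^{-m|z|^{2}}d\lambda
=\frac{\gamma}{2m^{2}}\,\Delta^{2}\psi_{4}.
\]
In fact this is immediate for the monomials $|z_{j}|^{2}|z_{k}|^{2}$, and both
sides vanish for all other monomials of degree $4$. The Einstein condition
gives
\[
\varphi=\log\det(\delta_{jk}+\psi_{j\bar{k}})=\Delta\psi_{4}+O(|z|^{3}),
\]
so that $\Delta^{2}\psi_{4}=\Delta\varphi(0)=n$. Thus
$\|\tau\|^{2}=\gamma\,(1+\frac{n}{2m}+O(m^{-2}))$, and Lemma \ref{key} yields
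\[
B_{m}=\Bigl(\frac{m}{2\pi}\Bigr)^{n}\Bigl(1+\frac{n}{2m}+O(m^{-2})\Bigr),
\qquad\varepsilon_{m}=-\frac{n}{2m}+O(m^{-2}).
\]
Summing (\ref{step}), we find $u_{m}=-\frac{n}{2}\log m+O(1)$ uniformly on
$X$. This is Theorem \ref{rate}. $\square$

\end{document}
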